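\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\newtheorem*{thmGW}{Theorem GW}
\newcommand{\s}{\sigma}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\CC}{\mathcal C}
\newcommand{\CB}{\overline{\mathcal C}}
\newcommand{\T}{\mathcal T}
\newcommand{\tF}{\tilde{\mathcal F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\begin{document}
\title[Conformal inequalities without admissibility]
{Geometric inequalities without admissibility on locally conformally flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
By prescribing the $\s_k$-curvature measure, we extend the sharp Sobolev
inequality of Guan and Wang, with the same constant and the same extremals, to
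all conformal metrics on a locally conformally flat manifold. Only the points
where the Schouten tensor is admissible enter the curvature integral. As
consequences we obtain conformal quermassintegral inequalities in the range
$k<n/2$, a criterion for the existence of admissible metrics, and sharp Hardy
and diameter inequalities. We also show that the signed inequalities fail two
cones below admissibility for every $k\ge2$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the total $\s_k$-curvatures of a conformal metric, and how
much positivity is needed to compare them. Throughout, $(M,g_0)$ is a closed,
connected, oriented, locally conformally flat manifold of dimension $n\ge3$,
and all metrics are smooth. Let
\[S_g=\frac1{n-2}\Big(Ric_g-\frac{R_g}{2(n-1)}\,g\Big)\]
be the Schouten tensor and $\s_k(g)$ the $k$th elementary symmetric function of
the eigenvalues of $g^{-1}S_g$, with $\s_0=1$. The Schouten tensor of
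$g_u=e^{-2u}g_0$ is
\[W(u)=\n^2u+du\otimes du-\frac{|\n u|^2}2\,g_0+S_{g_0},\]
so that
\begin{equation}\label{measure}
\s_k(g_u)\,dg_u=\s_k(W(u))\,e^{-(n-2k)u}\,dg_0 .
\end{equation}

Guan and Wang \cite{GW} proved sharp inequalities between the integrals
$\int_M\s_k(g)\,dg$. They are of Sobolev type for $k<n/2$, of Moser--Trudinger
type for $k=n/2$, and of quermassintegral type for $k\ge n/2$. These results
have two limitations. First, they apply only to admissible metrics, whereas the
classical Sobolev inequality holds for every conformal factor. Second,
admissibility with $k\ge n/2$ forces $M$ to be conformal to a spherical space
form, so the quermassintegral inequalities say nothing about any other
manifold. We address both points.

\medskip

We need some notation. Let $\Gamma_k^+=\{\s_1>0,\dots,\s_k>0\}$, with
$\Gamma_0^+=\R^n$. Let $\CC_k$, respectively $\CB_k$, be the set of
$g\in[g_0]$ whose Schouten tensor lies everywhere in $\Gamma_k^+$,
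respectively in its closure. Metrics in $\CC_k$ are called \emph{admissible}.
Note that $\CC_0=\CB_0=[g_0]$. The \emph{admissible part} of $\s_k$ is the
continuous function
\[\s_k^\sharp(\Lambda)=\begin{cases}\s_k(\Lambda),&\Lambda\in\Gamma_k^+,\\
0,&\text{otherwise.}\end{cases}\]
It satisfies $0\le\s_k^\sharp\le\max(\s_k,0)$. With $\omega_n$ the volume of
the unit sphere $\Sp^n$, put
\[E_k=2^k\binom nk^{-1}\s_k,\qquad I_k(g)=\frac1{\omega_n}\int_ME_k(g)\,dg,\]
and define $E_k^\sharp$ and $I_k^\sharp$ from $\s_k^\sharp$ in the same way.
All four quantities equal $1$ on the unit sphere. For $0\le l<k<n/2$ and
$\CC_k\ne\emptyset$, let
\[Y_{k,l}=\inf_{g\in\CC_k}\frac{I_k(g)}{I_l(g)^{\frac{n-2k}{n-2l}}},\qquad
m_{k,l}=Y_{k,l}^{\frac{n-2l}{2(k-l)}}.\]
Thus $Y_{1,0}$ is the Yamabe constant divided by that of $\Sp^n$. We shall use
the following result.

\begin{thmGW}[{\cite[Theorem 1(A) and Proposition 5]{GW}}]
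If $0\le l<k<n/2$ and $\CC_k\neq\emptyset$, then $0<Y_{k,l}\le1$, and the
infimum is attained by a metric in $\CC_k$ for which $E_k/E_l$ is constant. On
the round sphere, $Y_{k,l}=1$.
\end{thmGW}

The minimizer is obtained in \cite{GW} in $C^{4,\alpha}$, and it is smooth by
Schauder theory. Our main result is as follows.

\begin{thm}\label{main}
Let $0\le l<k<n/2$.
\begin{itemize}
\item[({\bf A}).] {\bf Sobolev type inequality:} If $\CC_k\ne\emptyset$, then
every $g\in\CB_l$ satisfies
\begin{equation}\label{sob}
I_k^\sharp(g)\ge Y_{k,l}\,I_l(g)^{\frac{n-2k}{n-2l}}.
\end{equation}
In particular, for $l=0$ this holds for every $g\in[g_0]$. Equality holds if
and only if $g$ belongs to $\CC_k$ and attains $Y_{k,l}$.

Conversely, if $I_k^\sharp\ge c\,I_0^{(n-2k)/n}$ on $[g_0]$ for some $c>0$,
then $\CC_k\ne\emptyset$.

\item[({\bf B}).] {\bf Conformal quermassintegral type inequality:} Let
$k\le k'<n/2$ and $l\le l'<k'$, with $(k',l')\ne(k,l)$. If
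$\CC_{k'}\ne\emptyset$, then
\begin{equation}\label{chain}
m_{k',l'}\le m_{k,l}.
\end{equation}
Equality holds if and only if $(M,g_0)$ is conformal to a spherical space form.

\item[({\bf C}).] {\bf Hardy type inequality:} If $h\in\CC_k$, then every
conformal metric $g=e^{-2u}h$ satisfies
\begin{equation}\label{hardy}
\int_M\s_k^\sharp(g)\,dg\ge\int_M\s_k(h)\,e^{-(n-2k)u}\,dh.
\end{equation}
\end{itemize}
\end{thm}

For $g\in\CC_k$, (\ref{sob}) is the inequality of \cite{GW}; see \cite{Pe} for
its stability. The closest earlier result is due to Ge, Wang and Wei
\cite{GWW}, who extended the signed inequality, with $I_k$ on the left, from
$\CC_k$ to $\CC_{k-1}$. Their inequality implies (\ref{sob}) on $\CC_{k-1}$,
so (\ref{sob}) is new for $l\le k-2$. It is analogous to the
Alexandrov--Bakelman--Pucci estimate, in which only the convex points of a
function are counted.

The converse in ({\bf A}) extends the familiar fact that a conformal class
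contains a metric of positive scalar curvature if and only if its Yamabe
constant is positive. The earlier integral criteria for $\CC_k\ne\emptyset$,
due to Chang--Gursky--Yang \cite{CGY}, Guan--Lin--Wang \cite{GLW} and
Ge--Wang--Wei \cite{GWW}, start from a metric in $\CC_{k-1}$. Here no such
metric is assumed.

Taking $l=l'=0$ in (\ref{chain}), we obtain, whenever $\CC_k\neq\emptyset$ and
$k<n/2$,
\begin{equation}\label{maclaurin}
Y_{k,0}^{1/k}\le Y_{k-1,0}^{1/(k-1)}\le\dots\le Y_{2,0}^{1/2}\le Y_{1,0}\le1 .
\end{equation}
This has the form of the quermassintegral inequality in
\cite[Theorem 1(B)]{GW}, with each volume normalized functional replaced by its
infimum. For $k=2$, compare Gursky's inequality in dimension four \cite{Gu} and
the work of Ge, Wang and Xia \cite{GWX}. Part ({\bf B}) also improves the bound
$Y_{k,l}\le1$ for the best constant, which is proved in \cite[Section 6]{GW} by
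a gluing construction, to
\[Y_{k,l}\le Y_{1,0}^{\,n(k-l)/(n-2l)}.\]

On the sphere, part ({\bf C}) gives the following. Its second statement is the
conformal counterpart of the bound for the diameter of a convex body by its
mean width. Set $c_{n,k}=2^{-k}\binom nk\frac{n-2k}n$.

\begin{cor}\label{sphere}
Let $1\le k<n/2$ and let $g$ be any metric conformal to the round metric of
$\Sp^n$. If $g=e^{-2u}|dx|^2$ in a stereographic chart, then
\begin{equation}\label{hardy2}
\int_{\Sp^n}\s_k^\sharp(g)\,dg\ge c_{n,k}\int_{\R^n}
\frac{e^{-(n-2k)u}}{|x|^{2k}}\,dx .
\end{equation}
If $n=2k+1$, then
\begin{equation}\label{diam}
\int_{\Sp^n}\s_k^\sharp(g)\,dg\ge c_{n,k}\,\omega_{n-1}\diam(\Sp^n,g).
\end{equation}
Both constants are optimal.
\end{cor}

For $k=1$, (\ref{hardy2}) follows from the classical Hardy inequality, and
(\ref{diam}) should be compared with Topping's diameter estimate \cite{To}.

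\medskip

The proof of Theorem \ref{main} uses no flow. Instead we replace an arbitrary
metric by a larger admissible one with almost the same admissible curvature.

\begin{thm}\label{hull}
Let $1\le k<n/2$ and $g_0\in\CC_k$. For every $g\in[g_0]$ there are a constant
$C$ and metrics $g_i\in\CC_k$ such that $g\le g_i\le Cg_0$ and
\[\s_k(g_i)\,dg_i\longrightarrow\s_k^\sharp(g)\,dg\qquad\text{uniformly on }M.\]
\end{thm}

The idea of producing an envelope from an equation with an exponential
right-hand side comes from K\"ahler geometry; see Berman \cite{Be}. The other
ingredient is that $I_l$ is monotone on $\CB_l$ with respect to the ordering of
metrics.

One cannot replace $\s_k^\sharp$ by $\s_k$ in (\ref{sob}) when $l\le k-2$. As
in \cite{GW}, let $\tF_k=\frac1{n-2k}\int_M\s_k(g)\,dg$ for $k\ne n/2$, and let
$\tF_{n/2}$ be the functional of Brendle and Viaclovsky \cite{BV}.

\begin{thm}\label{fail}
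Let $2\le k\le n$ and $g_0\in\CC_{k-2}$. Then $\tF_k$ is unbounded from above
and from below on $\{g\in\CC_{k-2}:\frac12g_0\le g\le2g_0\}$.
\end{thm}

Thus the signed Sobolev, Moser--Trudinger and reverse Sobolev inequalities
between $\tF_k$ and the volume all fail on $\CC_{k-2}$. For $k=2$, examples on
the sphere were given in \cite{CY,GWW}. For $k\ge3$ the failure was expected in
\cite{GWW}.

\medskip

The scope of these results is limited in three ways. We keep the assumption of
local conformal flatness. We rely on Theorem GW for the positivity of $Y_{k,l}$
and for the existence of minimizers. Finally, the method does not settle the
Euclidean counterpart, namely the quermassintegral inequalities for general
$k$-convex domains \cite{Tr}, recently proved in $\R^3$ in \cite{FM,LL}. The
obstacle is that area is not monotone under inclusion of mean convex domains.

Section 2 collects algebraic facts and two comparison lemmas. In Section 3 we
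solve the equation that we need and prove Theorem \ref{hull}. Theorem
\ref{main} is proved in Section 4, Corollary \ref{sphere} in Section 5, and
Theorem \ref{fail} in Section 6.

\medskip
\noindent{\it Notation:} Derivatives, norms and eigenvalues are taken with
respect to $g_0$ unless another metric is indicated. Repeated indices are
summed in a local orthonormal frame.

\section{Preliminary facts}

We regard $\Gamma_k^+$ also as a set of symmetric matrices. It is an open convex
cone, stable under the addition of positive semidefinite matrices. For
$k\ge1$, the function $F=\s_k^{1/k}$ is concave and elliptic on $\Gamma_k^+$,
and it vanishes on the boundary \cite{CNS}. In particular,
$F^\sharp=(\s_k^\sharp)^{1/k}$ is continuous and nondecreasing on all symmetric
matrices. Concavity and homogeneity give
\begin{equation}\label{super}
F(A+B)\ge F(A)+F(B)\ \text{ on }\overline{\Gamma_k^+},\qquad
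\T:=\sum_iF^{ii}\ge F(\mathrm{Id})\ge1\ \text{ on }\Gamma_k^+,
\end{equation}
where $F^{ij}=\partial F/\partial A_{ij}$. Newton's inequalities say that
\begin{equation}\label{newton}
\frac{E_1}{E_0}\ge\frac{E_2}{E_1}\ge\dots\ge\frac{E_k}{E_{k-1}}
\qquad\text{on }\Gamma_k^+,
\end{equation}
and each of them is strict unless all the eigenvalues are equal.

Let $g_t=g_{u_t}$ be a smooth family and $\dot u=\partial_tu_t$. Then
$\partial_tW(u_t)=\n^2_{g_t}\dot u$, and hence
\begin{equation}\label{lin}
\partial_t\,\s_k(W(u_t))=e^{-2ku_t}\,
\big\langle T_{k-1}(g_t),\n^2_{g_t}\dot u\big\rangle_{g_t},
\end{equation}
where $T_{k-1}$ is the Newton transformation of the Schouten tensor. It is
positive definite on $\CC_k$. It is divergence free because $M$ is locally
conformally flat \cite{V1}. Consequently
\begin{equation}\label{var}
\frac d{dt}\tF_k(g_t)=-\int_M\s_k(g_t)\,\dot u\,dg_t .
\end{equation}
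For $k=n/2$ this formula is proved in \cite{BV}.

We shall join two conformal metrics $g_u$ and $g_v$ by the path
\begin{equation}\label{path}
e^{u_t}=(1-t)e^u+te^v,\qquad0\le t\le1,
\end{equation}
which was used by Viaclovsky in \cite{V2}. Put $\theta=te^{v-u_t}\in[0,1]$. We
have $\n^2u+du\otimes du=e^{-u}\n^2e^u$ and $du_t=(1-\theta)du+\theta\,dv$.
Therefore
\begin{equation}\label{convex}
W(u_t)=(1-\theta)W(u)+\theta\,W(v)+\frac{\theta(1-\theta)}2\,|\n(u-v)|^2\,g_0 .
\end{equation}
So the path stays in $\CC_k$, or in $\CB_k$, if its endpoints do.

\begin{lem}\label{mono}
Let $0\le l<n/2$ and $g_u,g_v\in\CB_l$, with $v\le u$ and $|u|,|v|\le K$. Then
\[I_l(g_v)-I_l(g_u)\ge c\int_M(u-v)\,|\n(u-v)|^{2l}\,dg_0,\]
where $c=c(n,l,K)>0$. For $l=0$ the gradient factor is omitted.
\end{lem}

\begin{proof}
Along the path (\ref{path}),
\[-\dot u=(e^u-e^v)e^{-u_t}\ge e^{-2K}(u-v),\qquad
\theta(1-\theta)\ge e^{-4K}t(1-t).\]
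By (\ref{convex}) and (\ref{super}),
\[\s_l(W(u_t))\ge\binom nl\Big(\frac{\theta(1-\theta)}2\,|\n(u-v)|^2\Big)^l .\]
Insert these bounds in (\ref{var}), use (\ref{measure}) and $n-2l>0$, and
integrate over $t\in[0,1]$.
\end{proof}

\begin{lem}\label{picone}
Let $1\le k<n/2$ and $g_u,g_v\in\CC_k$. Then
\[\int_M\s_k(W(v))\,e^{-(n-2k)v}\,dg_0\ge\int_M\s_k(W(u))\,e^{-(n-2k)v}\,dg_0 .\]
\end{lem}

\begin{proof}
Along the path (\ref{path}), let
$\Phi(t)=\int_M\s_k(W(u_t))\,e^{-(n-2k)v}dg_0$. By (\ref{lin}) and an
integration by parts with respect to $g_t$,
\[\Phi'(t)=-\int_MT_{k-1}(g_t)\big(\n_{g_t}\dot u,\,
\n_{g_t}e^{(n-2k)(u_t-v)}\big)\,dg_t .\]
Both functions in the integrand depend only on $s=e^{u-v}$:
\[\dot u=\frac{1-s}{(1-t)s+t},\qquad e^{u_t-v}=(1-t)s+t .\]
The first is decreasing in $s$ and the second is nondecreasing. Since
$T_{k-1}(g_t)>0$ and $n>2k$, we get $\Phi'\ge0$. Hence $\Phi(1)\ge\Phi(0)$.
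\end{proof}

The next lemma is needed only for the case of equality in (\ref{sob}).

\begin{lem}\label{closed}
Let $k\ge1$ and $g_{u_i}\in\CC_k$. If the $u_i$ are uniformly bounded and
converge almost everywhere to a smooth function $u$, then $g_u\in\CB_k$.
\end{lem}

\begin{proof}
Let $P$ be a smooth symmetric $2$-tensor with values in the dual cone of
$\Gamma_k^+$. Then $\tr P\ge0$. The inequality
$\int_Me^{u_i}\langle P,W(u_i)\rangle\,dg_0\ge0$ can be written as
\[2\int_M\tr P\,|\n e^{u_i/2}|^2\,dg_0\le
\int_Me^{u_i}\big(\operatorname{div}\operatorname{div}P+
\langle P,S_{g_0}\rangle\big)\,dg_0 .\]
The choice $P=g_0$ shows that $e^{u_i/2}\to e^{u/2}$ weakly in $H^1$. By lower
semicontinuity, $\int_Me^u\langle P,W(u)\rangle\,dg_0\ge0$ for every such $P$.
Now let $P$ be a cutoff function times a tensor with constant coefficients in a
local orthonormal frame. It follows that $W(u)$ pairs nonnegatively with the
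dual cone at every point, that is, $W(u)\in\overline{\Gamma_k^+}$.
\end{proof}

\section{Estimates for the curvature measure equation}

Let $B$ be a smooth symmetric $2$-tensor, $\psi$ a smooth positive function and
$a>0$ a constant. We consider
\begin{equation}\label{eq}
F(W(u)+B)=\psi\,e^{au},\qquad W(u)+B\in\Gamma_k^+ .
\end{equation}
By (\ref{measure}), the case $B=0$, $a=(n-2k)/k$ prescribes the measure
$\s_k(g_u)\,dg_u$. Estimates for equations of this kind go back to
\cite{V2,GW1}, and the argument below is that of S.~Chen \cite{Ch}. We include
it because we need to know what the constants depend on.

\begin{pro}\label{est}
If $u$ is a smooth solution of (\ref{eq}) and $e^{au}\le K$, then
\[|\n u|^2+|\Delta u|\le C,\]
where $C$ depends only on $g_0$, $k$, $a$, $K$ and upper bounds for
$\|B\|_{C^2}$ and $\|\psi\|_{C^2}$. If $k\ge2$, then also $|\n^2u|\le C$.
\end{pro}

\begin{proof}
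Write $A=W(u)+B$, $S=S_{g_0}+B$ and $f=\psi e^{au}$. Since $\tr A>0$,
\begin{equation}\label{trace}
\frac{n-2}2\,|\n u|^2\le\Delta u+C .
\end{equation}
Let $\mathcal O$ stand for any term bounded in absolute value by
$C\T(1+|\n^2u|)$. By (\ref{trace}), this covers all the terms that arise from
commuting derivatives or from differentiating $S$. From
$u_{ij}=A_{ij}-u_iu_j+\frac12|\n u|^2\delta_{ij}-S_{ij}$ we obtain
\begin{align*}
F^{ij}(\Delta u)_{ij}&=F^{ij}\Delta A_{ij}-2F^{ij}u_{im}u_{jm}
-2F^{ij}u_i(\Delta u)_j\\
&\qquad+\T\big(|\n^2u|^2+u_m(\Delta u)_m\big)+\mathcal O,\\
F^{ij}(|\n u|^2)_{ij}&=2u_mF^{ij}A_{ij,m}+2F^{ij}u_{im}u_{jm}
-2F^{ij}u_i(|\n u|^2)_j\\
&\qquad+\T\,u_m(|\n u|^2)_m+\mathcal O .
\end{align*}
Differentiating (\ref{eq}) and using concavity gives $F^{ij}A_{ij,m}=f_m$ and
$F^{ij}\Delta A_{ij}\ge\Delta f$. Since $\T\ge1$ and $e^{au}\le K$, both
$\Delta f$ and $u_mf_m$ are of type $\mathcal O$. Hence
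$Q=\Delta u+|\n u|^2$ satisfies
\[F^{ij}Q_{ij}\ge-2F^{ij}u_iQ_j+\T u_mQ_m+\T\big(|\n^2u|^2-C|\n^2u|-C\big).\]
At a maximum point of $Q$ we conclude that $|\n^2u|\le C$, and then $Q\le C$ by
(\ref{trace}). So $Q\le C$ on $M$, and (\ref{trace}) gives the first assertion.
If $k\ge2$, then $\s_2(A)>0$ implies $|A|\le\tr A$, which gives the second.
\end{proof}

\begin{pro}\label{exist}
If $W(\underline u)+B\in\Gamma_k^+$ on $M$ for some smooth function
$\underline u$, then (\ref{eq}) has a smooth solution.
\end{pro}

\begin{proof}
Put $\underline F=F(W(\underline u)+B)>0$. For $s\in[0,1]$, consider (\ref{eq})
with $\psi$ replaced by
\[\psi_s=(1-s)\,\underline F\,e^{-a\underline u}+s\psi .\]
For $s=0$ it is solved by $\underline u$. The linearization at a solution is
elliptic with zeroth order coefficient $-a\psi_se^{au}<0$. Hence the set of $s$
for which there is a solution is open.

At a maximum of $u-\underline u$ we have $W(u)\le W(\underline u)$, so
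$\psi_se^{au}\le\underline F$ there. At a minimum the reverse inequality holds.
Thus $|u|\le C$, uniformly in $s$. If $k\ge2$, Proposition \ref{est} confines
$W(u)+B$ to a compact subset of $\Gamma_k^+$. The Evans--Krylov and Schauder
estimates then show that the set of $s$ is closed. If $k=1$, the equation is
semilinear, and Proposition \ref{est} with the $L^p$ and Schauder estimates
gives the same conclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hull}]
Write $g=g_w$ and let $a=(n-2k)/k>0$. The function $F^\sharp(W(w))$ is
continuous and nonnegative, so there are smooth functions $\psi_i$ with
\[F^\sharp(W(w))<\psi_i<F^\sharp(W(w))+1/i .\]
By Proposition \ref{exist} with $B=0$ and $\underline u=0$, there are metrics
$g_i=g_{u_i}\in\CC_k$ with
\[F(W(u_i))=\psi_i\,e^{a(u_i-w)} .\]
By (\ref{measure}), $\s_k(g_i)\,dg_i=\psi_i^k\,e^{-(n-2k)w}dg_0$, which
converges uniformly to $\s_k^\sharp(g)\,dg$.

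At a maximum point of $u_i-w$ we have $W(u_i)\le W(w)$. Therefore $W(w)$ lies
in $\Gamma_k^+$ at that point, and
\[\psi_i\,e^{a(u_i-w)}=F(W(u_i))\le F^\sharp(W(w))<\psi_i .\]
Hence $u_i<w$ on $M$, that is, $g_i>g$.

At a minimum point of $u_i$ we have $W(u_i)\ge S_{g_0}$, so
$\psi_ie^{a(u_i-w)}\ge F(S_{g_0})>0$ there. This bounds $u_i$ from below
independently of $i$, that is, $g_i\le Cg_0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Whenever $\CC_k\ne\emptyset$, we choose the background metric $g_0$ in $\CC_k$.

\begin{proof}[Proof of $({\bf A})$]
Let $g=g_w\in\CB_l$, and let $g_i=g_{u_i}$ be given by Theorem \ref{hull}. By
the definition of $Y_{k,l}$ and Lemma \ref{mono},
\begin{equation}\label{two}
I_k(g_i)\ge Y_{k,l}\,I_l(g_i)^{\frac{n-2k}{n-2l}}
\ge Y_{k,l}\,I_l(g)^{\frac{n-2k}{n-2l}} .
\end{equation}
Since $I_k(g_i)\to I_k^\sharp(g)$, this proves (\ref{sob}).

\medskip
\emph{The case of equality.} Minimizers in $\CC_k$ clearly give equality.
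Suppose that $g\in\CB_l$ gives equality. Comparing $g$ with a small multiple of
$g_0$ in Lemma \ref{mono}, we see that $I_l(g)>0$. Since $Y_{k,l}>0$,
(\ref{two}) forces $I_l(g_i)\to I_l(g)$. The functions $v_i=w-u_i$ are positive
and uniformly bounded, so Lemma \ref{mono} gives
\[\int_Mv_i\,|\n v_i|^{2l}\,dg_0\to0 .\]
If $l=0$, then $v_i\to0$ in $L^1$. If $l\ge1$, we apply the Poincar\'e
inequality to $v_i^{1+1/(2l)}$. In both cases a subsequence of $v_i$ converges
almost everywhere to a constant. By Lemma \ref{closed}, $g\in\CB_k$.

On $\CB_k$ we have $I_k^\sharp=I_k$. So, by (\ref{sob}), $g$ minimizes
$I_k\,I_l^{-(n-2k)/(n-2l)}$ over $\CB_k$. Let $\lambda=I_k(g)/I_l(g)>0$ and
$U=\{E_k(g)>0\}$. The set $U$ is open and nonempty, and the Schouten tensor
lies in $\Gamma_k^+$ on $U$. Small conformal variations with compact support in
$U$ therefore remain in $\CB_k$, and (\ref{var}) yields
\[E_k(g)=\lambda E_l(g)\qquad\text{on }U.\]
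By (\ref{newton}), $E_l\ge E_k^{l/k}$ on $U$. Hence
$E_k(g)\ge\lambda^{k/(k-l)}$ on $U$, which shows that $U$ is closed. Thus
$U=M$, and $g$ is a minimizer in $\CC_k$.

\medskip
\emph{The converse.} Suppose that $\CC_k=\emptyset$. We show that the infimum
of $I_k^\sharp\,I_0^{-(n-2k)/n}$ over $[g_0]$ is zero. The set
\[J=\{t\in\R:\ W(u)+tg_0\in\Gamma_k^+\text{ on }M
\text{ for some }u\in C^\infty(M)\}\]
is open and nonempty, it is stable under increasing $t$, and it does not
contain $0$. So $J=(t_*,\infty)$ with $t_*\ge0$. For $t\in(t_*,t_*+1]$,
Proposition \ref{exist} provides a solution of
\[F(A_t)=e^{u_t},\qquad A_t=W(u_t)+tg_0\in\Gamma_k^+ .\]
At a maximum point of $u_t$ we have
$e^{u_t}\le F^\sharp(S_{g_0}+(t_*+1)g_0)$. Hence the estimates of Proposition
\ref{est} hold uniformly in $t$. In particular, the oscillation of $u_t$ is
bounded.

We claim that $\max u_t\to-\infty$ as $t\downarrow t_*$. Otherwise
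$F(A_t)\ge c>0$ on $M$ along a sequence $t\downarrow t_*$. Then there is
$\e>0$, independent of $t$, such that $A_t-\e g_0\in\Gamma_k^+$ on $M$. This is
obvious for $k=1$, and for $k\ge2$ it holds because $A_t$ stays in a compact
subset of $\Gamma_k^+$. It follows that $t-\e\in J$, which is false for $t$
close to $t_*$. The claim is proved.

Since $t\ge0$, we have $F^\sharp(W(u_t))\le F(A_t)=e^{u_t}$. By (\ref{measure})
and H\"older's inequality,
\[I_k^\sharp(g_{u_t})\le Ce^{k\max u_t}\int_Me^{-(n-2k)u_t}\,dg_0
\le Ce^{k\max u_t}\,I_0(g_{u_t})^{\frac{n-2k}n}.\]
Letting $t\downarrow t_*$ completes the proof.
\end{proof}

\begin{proof}[Proof of $({\bf B})$]
We can pass from $(k,l)$ to $(k',l')$ by first raising $k$ and then raising
$l$, one unit at a time. So it suffices to prove (\ref{chain}) for a single
step, and to show that equality in a single step forces $(M,g_0)$ to be
conformal to a spherical space form.

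Let $g\in\CC_k$ be a minimizer for $Y_{k,l}$ given by Theorem GW. Rescale it so
that $E_k(g)=E_l(g)$ on $M$. Then
\begin{equation}\label{mass}
I_k(g)=I_l(g)=m_{k,l}.
\end{equation}

Suppose first that $(k',l')=(k+1,l)$. At a point where the Schouten tensor of
$g$ lies in $\Gamma_{k+1}^+$, (\ref{newton}) gives
\[\frac{E_{k+1}}{E_k}\le\Big(\frac{E_k}{E_l}\Big)^{\frac1{k-l}}=1,\]
with equality only if all the eigenvalues are equal. At every other point
$E_{k+1}^\sharp=0<E_k$. The metric $g$ need not lie in $\CC_{k+1}$, but part
({\bf A}) applies to it. With (\ref{mass}) it yields
\[Y_{k+1,l}\,m_{k,l}^{\frac{n-2k-2}{n-2l}}\le I_{k+1}^\sharp(g)\le I_k(g)=m_{k,l}.\]
This says that $m_{k+1,l}\le m_{k,l}$.

Suppose next that $(k',l')=(k,l+1)$, where $l+1<k$. By (\ref{newton}),
\[\frac{E_{l+1}}{E_l}\ge\Big(\frac{E_k}{E_l}\Big)^{\frac1{k-l}}=1,\]
again with equality only if all the eigenvalues are equal. So
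$I_{l+1}(g)\ge m_{k,l}$, and
\[Y_{k,l+1}\le\frac{I_k(g)}{I_{l+1}(g)^{\frac{n-2k}{n-2l-2}}}
\le m_{k,l}^{\frac{2(k-l-1)}{n-2l-2}} .\]
This says that $m_{k,l+1}\le m_{k,l}$.

In either case, equality implies that $S_g$ is a positive multiple of $g$ at
every point. Then $g$ is Einstein and locally conformally flat, so it has
constant positive sectional curvature.

Conversely, let $(M,g_0)$ be conformal to $\Sp^n/G$. The round metric has
$I_k=I_l=1/|G|$, so $m_{k,l}\le1/|G|$. Lifting an arbitrary $g\in\CC_k$ to
$\Sp^n$, where the best constant is $1$, gives
\[|G|\,I_k(g)\ge\big(|G|\,I_l(g)\big)^{\frac{n-2k}{n-2l}},\]
so $m_{k,l}\ge1/|G|$. Hence $m_{k,l}=1/|G|$ for all $k$ and $l$.
\end{proof}

\begin{proof}[Proof of $({\bf C})$]
Take $g_0=h$, so that $g=g_u$. Let $g_i=g_{u_i}$ be given by Theorem
\ref{hull}. By Lemma \ref{picone} and the inequality $u_i\le u$,
\[\int_M\s_k(g_i)\,dg_i\ge\int_M\s_k(h)\,e^{-(n-2k)u_i}\,dh
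\ge\int_M\s_k(h)\,e^{-(n-2k)u}\,dh .\]
Let $i\to\infty$.
\end{proof}

\section{The best constants on the sphere}

To prove Corollary \ref{sphere} we apply (\ref{hardy}) with $h$ a long capped
cylinder. Let $p\ne q$ be points of $\Sp^n$. A stereographic chart sending $p$
to $0$ and $q$ to $\infty$ identifies $\Sp^n\setminus\{p,q\}$ conformally with
the cylinder $\R\times\Sp^{n-1}$, whose metric is
\[h_\infty=|x|^{-2}|dx|^2=d\tau^2+g_{\Sp^{n-1}},\qquad\tau=\log|x| .\]
The Schouten tensor of $h_\infty$ has eigenvalues $\frac12(-1,1,\dots,1)$. Thus
$\s_j(h_\infty)=c_{n,j}$, which is positive for $j<n/2$.

\begin{lem}\label{cap}
Let $1\le k<n/2$. For each $L>0$ there is a conformal metric $h_L\in\CC_k$ on
$\Sp^n$ which equals $h_\infty$ on $\{|\tau|\le L\}$ and satisfies
\[\int_{\Sp^n}\s_k(h_L)\,dh_L=2L\,c_{n,k}\,\omega_{n-1}+C_0,\]
where $C_0$ does not depend on $L$.
\end{lem}

\begin{proof}
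Fix a smooth nondecreasing function $\eta$ with $\eta(s)=0$ for $s\le0$ and
$\eta(s)=s-1$ for $s\ge2$. Put
\[v(\tau)=\int_0^{|\tau|}\tanh\eta(s-L)\,ds,\qquad h_L=e^{-2v}h_\infty .\]
For $|\tau|\ge L+2$, the factor $e^{-2v}$ is a constant multiple of
$\cosh^{-2}(|\tau|-L-1)$. So $h_L$ is round near $p$ and $q$, and it extends
smoothly to $\Sp^n$. With respect to $h_\infty$, its Schouten tensor has
eigenvalues
\[\frac{1-v'^2}2\,(-1,1,\dots,1)+(v'',0,\dots,0).\]
They lie in $\Gamma_k^+$ because $|v'|<1$ and $v''\ge0$. The two caps
$\{|\tau|\ge L\}$ do not depend on $L$ up to isometry, which gives the formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sphere}]
Write $g=e^{-2w}h_\infty$ on the cylinder. Apply (\ref{hardy}) with $h=h_L$,
discard the caps on the right-hand side, and let $L\to\infty$. The result is
\begin{equation}\label{cyl}
\int_{\Sp^n}\s_k^\sharp(g)\,dg\ge c_{n,k}\int_{\Sp^{n-1}}\int_\R
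e^{-(n-2k)w(\tau,\xi)}\,d\tau\,d\xi .
\end{equation}
Since $e^{-w}=|x|e^{-u}$ and $d\tau\,d\xi=|x|^{-n}dx$, this is (\ref{hardy2}).

If $n=2k+1$, the inner integral in (\ref{cyl}) is the $g$-length of a curve
from $p$ to $q$. Choosing $p$ and $q$ at maximal distance gives (\ref{diam}).

Finally, take $g=h_L$. The double integral in (\ref{cyl}) is at least
$2L\,\omega_{n-1}$, and the diameter is at least $2L$. By Lemma \ref{cap},
letting $L\to\infty$ shows that neither constant can be increased.
\end{proof}

\section{Failure of the signed inequalities}

Here we prove Theorem \ref{fail}. Put $m=k-2$. A positive semidefinite matrix
of rank $m$ is an interior point of $\Gamma_m^+$ at which $\s_k$ and its first
derivatives vanish. So wherever the Schouten tensor is dominated by such a
matrix, the leading variation of $\tF_k$ is cubic and takes both signs. We
create such a region by smoothing a convex crease of codimension $m$.

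\begin{proof}[Proof of Theorem \ref{fail}]
Choose a chart containing the closed ball $\overline B_2\subset\R^n$ in which
$g_0=e^{-2u_0}|dx|^2$. In this proof all derivatives are Euclidean, and
$W(u)=D^2u+du\otimes du-\frac12|Du|^2\,\mathrm{Id}$. Write
$x=(y,z)\in\R^m\times\R^{q}$, where $q=n-m\ge2$, and set
\[\rho(y)=\sqrt{1+|y|^2},\qquad\rho_r(y)=r\rho(y/r),\qquad0<r<\tfrac14 .\]
We regard these as functions on $\R^n$. Their Hessians are positive
semidefinite of rank $m$.

Let $\chi\in C_c^\infty(B_2)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $B_1$. Let
$\phi(y,z)=\alpha(y)\beta(z)$ be a nonzero function in $C_c^\infty(B_1)$, with
$\alpha\ge0$ and with $\beta\ge0$ radial and nonincreasing. If $m=0$, take
$\rho=\alpha=1$. Choose $N_r\ge c\,r^{-q}$ points $x_i=(0,z_i)\in B_{1/2}$ such
that the balls $B_r(x_i)$ are disjoint. Define
\[u_{r,t}=u_0+\e\chi\rho_r+t\e r\sum_{i=1}^{N_r}\phi\Big(\frac{x-x_i}r\Big),
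\qquad|t|\le1 .\]
Let $g_{r,t}$ be the metric equal to $e^{-2u_{r,t}}|dx|^2$ in $B_2$ and to
$g_0$ elsewhere.

\medskip
\emph{Step 1: the cone condition.} The functions $\rho_r$ and $D\rho_r$ are
bounded on $B_2$, so
\begin{equation}\label{crease}
W(u_{r,0})=W(u_0)+\e\chi\,D^2\rho_r+O(\e)
\end{equation}
uniformly in $r$. Fix $\e>0$ so small that $g_{r,0}\in\CC_m$ and
$\frac12g_0\le g_{r,t}\le2g_0$ for all $r$ and $t$.

Outside the balls $B_r(x_i)$ we have $g_{r,t}=g_{r,0}$. In $B_r(x_i)$, with
$\xi=(x-x_i)/r$,
\begin{equation}\label{core}
W(u_{r,t})=\frac\e r\,\big(D^2\rho(\xi)+tD^2\phi(\xi)+O(r)\big).
\end{equation}
The matrices $D^2\rho(\xi)$ with $|\xi|\le1$ form a compact subset of
$\Gamma_m^+$. Hence there is $t_0>0$ such that $g_{r,t}\in\CC_m$ for
$|t|\le t_0$ and all small $r$.

\medskip
\emph{Step 2: $\tF_k(g_{r,0})$ is bounded.} The map $x\mapsto x+D\rho_r$ is
injective and sends $B_2$ into $B_3$. Therefore
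\[\sum_{j=0}^n\int_{B_2}\s_j(D^2\rho_r)\,dx=
\int_{B_2}\det(\mathrm{Id}+D^2\rho_r)\,dx\le|B_3| .\]
By (\ref{crease}), $|\s_k(W(u_{r,0}))|\le C\sum_j\s_j(D^2\rho_r)$, and the same
bound holds with $\e$ replaced by $s\e$ for $0\le s\le1$. Integrating
(\ref{var}) in $s$ gives $|\tF_k(g_{r,0})-\tF_k(g_0)|\le C$.

\medskip
\emph{Step 3: the cubic term.} Let
\[P(t)=\int_{B_1}\phi\,\s_k(D^2\rho+tD^2\phi)\,d\xi .\]
In $B_r(x_i)$ we have $u_{r,t}=u_0(x_i)+O(r)$. By (\ref{var}) and (\ref{core}),
\begin{equation}\label{rate}
\frac d{dt}\tF_k(g_{r,t})=-b_r\big(P(t)+O(r)\big),\qquad
b_r=\e^{k+1}r^{n+1-k}\sum_{i=1}^{N_r}e^{-(n-2k)u_0(x_i)} .
\end{equation}
Since $n+1-k-q=-1$, we have $b_r\ge c/r$.

Expand $\s_k=\s_{m+2}$ as a sum of principal minors. As $D^2\rho$ vanishes
outside its $yy$-block, the terms of lowest order in $t$ come from the minors
that contain all $m$ of the $y$-indices. Hence
\[\s_k(D^2\rho+tD^2\phi)=t^2\det(D_y^2\rho)\,\s_2(D_z^2\phi)+O(t^3),\]
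and $P(t)=\kappa t^2+O(t^3)$ with
\[\kappa=\int_{\R^m}\alpha^3\det(D_y^2\rho)\,dy\cdot
\int_{\R^q}\beta\,\s_2(D^2\beta)\,dz .\]
The first factor is positive; it is read as $1$ if $m=0$. For the second, with
$s=|z|$, we have $\s_2(D^2\beta)=\frac{q-1}2\,s^{1-q}(s^{q-2}\beta'^2)'$. Thus
\[\int_{\R^q}\beta\,\s_2(D^2\beta)\,dz
=-\frac{q-1}2\,\omega_{q-1}\int_0^\infty\beta'^3s^{q-2}\,ds>0 .\]
So $\kappa>0$, and we can fix $t_1\in(0,t_0]$ such that
$\int_0^{t_1}P\,dt>0>\int_0^{-t_1}P\,dt$. By (\ref{rate}) and Step 2,
\[\tF_k(g_{r,t_1})\to-\infty\quad\text{and}\quad\tF_k(g_{r,-t_1})\to+\infty
\qquad\text{as }r\to0 .\qedhere\]
\end{proof}

\end{document}
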